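# The Weyl–Kac weight formula for all highest weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhillon and Khare expressed the set of weights of a simple highest weight module over a Kac–Moody algebra as a Weyl group sum, provided that the highest weight has finite stabilizer. We remove both hypotheses, simplicity and finiteness. We obtain an explicit formula for every highest weight module over every Kac–Moody algebra. We also evaluate the Dhillon–Khare sum for every highest weight. At highest weight zero this gives the multiplicity-free Macdonald identities they asked for, in all types.

## 1. Introduction

Let $\mathfrak g$ be the Kac–Moody algebra of a generalized Cartan matrix $(a_{ij})_{i,j\in I}$, not necessarily symmetrizable. It has generators $e_i,f_i$, simple roots $\alpha_i$, simple coroots $h_i$, root lattice $Q$ and Weyl group $W$. Subsets of $I$ are identified with Dynkin subdiagrams, and "component" means connected component. For $\beta=\sum\beta_i\alpha_i$ put $\operatorname{supp}\beta=\{i:\beta_i\ne0\}$. For $K\subseteq I$ put
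$$\alpha_K=\sum_{i\in K}\alpha_i,\qquad K^\perp=\{i\in I:a_{ij}=0\text{ for all }j\in K\},\qquad \widehat K=K\sqcup K^\perp .$$
A weight $\nu$ is *$K$-dominant* if $\nu(h_i)\in\mathbb Z_{\ge0}$ for all $i\in K$.

Fix $\lambda\in\mathfrak h^*$ and put
$$\Lambda=I_\lambda=\{i:\lambda(h_i)\in\mathbb Z_{\ge0}\},\qquad Z=\{i:\lambda(h_i)=0\}.$$
The stabilizer of $\lambda$ in the parabolic subgroup $W_\Lambda$ is $W_Z$. For $S\subseteq\mathfrak h^*$ write $[S]=\sum_{\mu\in S}e^\mu$. We always use the expansion
$$w\frac1{1-e^{-\alpha_i}}=\begin{cases}\ \ \sum_{n\ge0}e^{-nw\alpha_i},&w\alpha_i>0,\\ -\sum_{n<0}e^{-nw\alpha_i},&w\alpha_i<0.\end{cases}$$

### 1.1. Previous results

Dhillon and Khare [DK1, DK2] proved that, if $W_Z$ is finite,
$$[\operatorname{wt}L(\lambda)]=\sum_{w\in W_\Lambda}w\frac{e^\lambda}{\prod_{i\in I}(1-e^{-\alpha_i})}.\tag{1.1}$$
The integrable case goes back to Brion, Kass, Postnikov, Schützer and Walton; see [DK2].

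For infinite $W_Z$, the right side of (1.1) has to our knowledge been evaluated only for $\lambda=0$, in two cases.

* In rank two it is $1+\sum_{\gamma\in\Delta^+_{\rm im}}e^{-\gamma}$ [DK1, DK2]. These papers pose the problem of finding such "multiplicity-free Macdonald identities" in higher rank.
* In untwisted affine type it is $1/(1-e^{-\delta})$, by Niu and Zhang [NZ].

For an arbitrary highest weight module $V$, Khare and Teja [KT] described $\operatorname{wt}V$ as an overlapping union of weight sets of parabolic Verma modules. They also found alternating character formulas in special cases. We know of no analogue of (1.1) for general $V$, even in type $A$.

### 1.2. New results

Call $D\subseteq Z$ *null* if every component of $D$ is of infinite type, and let $k(D)$ be its number of components. The empty set is null. It is the only null set exactly when $W_Z$ is finite. For $w\in W_\Lambda$ and $D$ null, put
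$$T(w,D)=w\,\frac{e^{\lambda-\alpha_D}}{\prod_{i\in\widehat D}(1-e^{-\alpha_i})}.$$
The series $T(w,\emptyset)$ are the summands of (1.1). Lemma 1 shows that each $e^\mu$ occurs in only finitely many $T(w,D)$.

**Theorem A.** *For every $\mathfrak g$ and every $\lambda$,*
$$[\operatorname{wt}L(\lambda)]=\sum_{w\in W_\Lambda}\ \sum_{D\text{ null}}(-1)^{k(D)}\,T(w,D).\tag{1.2}$$
*More generally, for $\nu\le\lambda$ let $d(\nu)$ be the number of components of $\operatorname{supp}(\lambda-\nu)$ contained in $Z$. Then, for an indeterminate $t$,*
$$\sum_{w\in W_\Lambda}\ \sum_{D\text{ null}}(t-1)^{k(D)}\,T(w,D)=\sum_{\substack{\nu\le\lambda\\ \nu\ \Lambda\text{-dominant}}}t^{d(\nu)}\,[W_\Lambda\nu].\tag{1.3}$$
*Setting $t=1$ evaluates the right side of (1.1) for every $\lambda$. In particular, (1.1) holds if and only if $W_Z$ is finite.*

In (1.2), orthogonal subdiagrams of infinite type play the role that orthogonal imaginary simple roots play in Borcherds' character formula.

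Let $Q^+=\sum_i\mathbb Z_{\ge0}\alpha_i$, and call $\gamma\in Q^+$ *antidominant* if $\gamma(h_i)\le0$ for all $i$. Let $\Gamma_k$ be the set of $W$-conjugates of antidominant elements whose support has $k$ components. Then $\Gamma_0=\{0\}$, and $\Gamma_1=\Delta^+_{\rm im}$ by [K, Theorem 5.4]. Each element of $\Gamma_k$ is a sum of $k$ positive imaginary roots.

**Corollary B (multiplicity-free Macdonald identities).** *For every generalized Cartan matrix,*
$$\sum_{w\in W}w\frac1{\prod_{i\in I}(1-e^{-\alpha_i})}=1+\sum_{\gamma\in\Delta^+_{\rm im}}e^{-\gamma}+\sum_{k\ge2}\sum_{\gamma\in\Gamma_k}e^{-\gamma}.$$
*The last sum vanishes if and only if the diagram has no two mutually orthogonal subdiagrams of infinite type. In particular, it vanishes in all twisted and untwisted affine types and in all hyperbolic types.*

Now let $V\neq0$ be any module generated by a highest weight vector $v$ of weight $\lambda$. Following [KT], a *hole* of $V$ is a set $H\subseteq\Lambda$ of pairwise non-adjacent nodes such that $\prod_{i\in H}f_i^{\lambda(h_i)+1}v=0$. A subset of $\Lambda$ is *hole-free* if it contains no hole.

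Let $\operatorname{Des}(w)=\{i:w\alpha_i<0\}$. For $i\in \operatorname{Des}(w)$ and $C\subseteq I$ put
$$\sigma_i(w)=\operatorname{supp}(u\alpha_i),\qquad \tau_C(w)=\bigcup_{j\in C}\operatorname{supp}(w\alpha_j),$$
where $u$ is the shortest element of $wW_{I\setminus\{i\}}$. For $w\in W_\Lambda$ and $D$ null, consider the following family of subsets of $\Lambda$:
$$\mathcal F(w,D)=\{\sigma_i(w):i\in\operatorname{Des}(w)\}\cup\{\tau_C(w):C\text{ a component of }D\}.$$
Define
$$c_V(w,D)=\sum_{\mathcal E}(-1)^{|\mathcal E|},$$
summed over the subfamilies $\mathcal E\subseteq\mathcal F(w,D)$ for which some hole-free set meets every member of $\mathcal E$. These subfamilies form a simplicial complex, and $-c_V(w,D)$ is its reduced Euler characteristic.

**Theorem C.** *For every Kac–Moody algebra and every nonzero highest weight module $V$ of highest weight $\lambda$,*
$$[\operatorname{wt}V]=\sum_{w\in W_\Lambda}\ \sum_{D\text{ null}}(-1)^{k(D)}\,c_V(w,D)\;w\,\frac{e^{\lambda-\alpha_D}}{\prod_{i\in D\cup D^\perp}(1-e^{-\alpha_i})}.$$

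For $V=L(\lambda)$ only $\emptyset$ is hole-free, so $c_V=1$ and we recover (1.2). If $W_Z$ is finite, Theorem C is (1.1) with the integer coefficients $c_V(w,\emptyset)$ inserted. Section 6 shows that such coefficients cannot be avoided.

The main step is Theorem 5, a formula for an arbitrary intersection of weight sets of parabolic Verma modules. It is a sum over a convex subset of $W$, which in general is not a subgroup.

## 2. Preliminaries

Let $\Phi^+$ be the set of positive real roots. A subscript $K$ on $Q$, $Q^+$ or $\Phi^+$ denotes the elements supported in $K$. Put $\operatorname{ht}\beta=\sum_i\beta_i$ and $\beta|_K=\sum_{i\in K}\beta_i\alpha_i$. Let $N(w)=\{\beta\in\Phi^+:w^{-1}\beta<0\}$. We use the following standard facts; see [K, Chapters 3–5] and [H, Chapter 5].

**(W1)** The set $N(w)$ determines $w$ and has $\ell(w)$ elements. We have $N(ws_i)\subseteq N(w)\cup\{w\alpha_i\}$, and $w\in W_K$ if and only if $N(w)\subseteq\Phi_K^+$. Each coset $wW_K$ has a unique shortest element $u$, characterized by $\operatorname{Des}(u)\cap K=\emptyset$. For this $u$ and all $y\in W_K$, $N(uy)=N(u)\sqcup uN(y)$.

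**(W2)** Let $\nu$ be $K$-dominant. Then $\nu-w\nu\in Q_K^+$ for all $w\in W_K$, and $\nu$ is the only $K$-dominant element of $W_K\nu$. Its stabilizer in $W_K$ is generated by the simple reflections that fix it.

**(W3)** A connected diagram is of infinite type if and only if it is the support of a nonzero antidominant element.

For each null $D$, fix an antidominant $\delta_D$ with support $D$. Then
$$w\delta_D\ge\delta_D\ \ (w\in W),\qquad \delta_D(h_i)\le-1\ \ (i\notin\widehat D),\qquad \operatorname{Stab}_W(\delta_D)\subseteq W_{\widehat D}.\tag{2.1}$$

For $J\subseteq\Lambda$, the parabolic Verma module $M(\lambda,J)$ is the quotient of the Verma module by the relations $f_j^{\lambda(h_j)+1}v=0$, $j\in J$. Its set of weights is $W_J$-stable. Write $L_J(\nu)$ for the simple highest weight modules of the Levi subalgebra of $J$. Dhillon and Khare [DK2] proved
$$\operatorname{wt}M(\lambda,J)=\bigsqcup_{\beta\in Q^+_{I\setminus J}}\operatorname{wt}L_J(\lambda-\beta),\qquad \operatorname{wt}L(\lambda)=\operatorname{wt}M(\lambda,\Lambda).\tag{2.2}$$

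Suppose $\lambda-\beta$ is $J$-dominant, with $\beta\in Q^+$. By (2.2) and [K, Proposition 11.2], it fails to be a weight of $M(\lambda,J)$ exactly when $\lambda-\beta|_{I\setminus J}$ vanishes on the coroots of some component of $\operatorname{supp}(\beta|_J)$. This can be restated as follows.

**(P)** A $J$-dominant $\nu\le\lambda$ is a weight of $M(\lambda,J)$ if and only if no component of $\operatorname{supp}(\lambda-\nu)$ is contained in $Z\cap J$.

The theorem of Khare and Teja [KT, Theorem A] states that
$$\operatorname{wt}V=\bigcup_{Y\subseteq\Lambda\text{ hole-free}}\operatorname{wt}M(\lambda,\Lambda\setminus Y).\tag{2.3}$$
For completeness, the appendix derives it from (2.2).

Finally, $f_i$ and $f_j$ commute when $a_{ij}=0$. Hence
$$U(\mathfrak n^-)_{-\beta-\gamma}=U(\mathfrak n^-)_{-\beta}\,U(\mathfrak n^-)_{-\gamma}\qquad(\gamma\in Q_C,\ \beta\in Q_{C^\perp}).\tag{2.4}$$

## 3. Sums over convex subsets of the Weyl group

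When $\mu\in\lambda+Q$ is fixed, we write
$$\beta(w)=\lambda-w^{-1}\mu\in Q\qquad(w\in W_\Lambda).$$
Put $b=\beta(w)-\alpha_D$. By the expansion convention, the coefficient of $e^\mu$ in $T(w,D)$ is $(-1)^{|\operatorname{Des}(w)\cap\widehat D|}$ if
$$b\in Q_{\widehat D}\quad\text{and}\quad\{i:b_i<0\}=\operatorname{Des}(w)\cap\widehat D,\tag{3.1}$$
and is $0$ otherwise.

**Lemma 1.** *For fixed $\mu$ and null $D$, only finitely many $w\in W_\Lambda$ satisfy (3.1).*

*Proof.* If (3.1) holds, every term on the right of
$$\lambda-\mu=(\lambda-w\lambda)+\sum_{i\in\widehat D}\beta(w)_i\,w\alpha_i$$
lies in $Q^+$. Put $n=\operatorname{ht}(\lambda-\mu)$. Then $|\operatorname{ht}w\alpha_i|\le n$ whenever $\beta(w)_i\ne0$. This covers all $i\in D^\perp\cap\operatorname{Des}(w)$ and all $i\in D\setminus\operatorname{Des}(w)$.

Let $\delta=\delta_D$ and $m=\operatorname{ht}\delta$. The sum $\operatorname{ht}w\delta=\sum_{i\in D}\delta_i\operatorname{ht}w\alpha_i$ is nonnegative by (2.1), and its positive terms total at most $nm$. So $\operatorname{ht}w\delta\le nm$, and $\operatorname{ht}w\alpha_i\ge-nm$ for $i\in D$. For $i\notin\widehat D$, (2.1) gives
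$$0\le\operatorname{ht}(ws_i\delta)=\operatorname{ht}w\delta+|\delta(h_i)|\operatorname{ht}w\alpha_i,$$
so again $\operatorname{ht}w\alpha_i\ge-nm$. Thus the integer vectors $(\operatorname{ht}w\alpha_i)_{i\in I}$ are bounded below.

Suppose there are solutions $w_1,w_2,\dots$ of strictly increasing length. By Dickson's lemma there are $p<q$ with $\operatorname{ht}w_p\alpha_i\le\operatorname{ht}w_q\alpha_i$ for all $i$. Every positive root made negative by $w_q$ is then made negative by $w_p$. Hence $\ell(w_q)\le\ell(w_p)$, a contradiction. ∎

For $R\subseteq\Phi^+$ put
$$X(R)=\{w\in W:N(w)\subseteq R\}.$$
By (W1), if $X(R)$ meets a coset $wW_K$, it contains the shortest element of that coset.

The proof of the next lemma combines the descent-set shelling of the Coxeter complex [Bj] with the convexity argument for Demazure vanishing on toric varieties [F, §3.5].

**Lemma 2.** *(a) If $K\subseteq I$ and $R\subseteq\Phi^+_{K\cap\Lambda}$, then*
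$$\sum_{w\in X(R)}w\frac{e^\lambda}{\prod_{i\in K}(1-e^{-\alpha_i})}=\Big[\bigcap_{w\in X(R)}w(\lambda-Q_K^+)\Big].$$
*(b) If $K$ is null and $R\subseteq\Phi^+_K$, then*
$$\sum_{w\in X(R)}w\frac{e^{-\alpha_K}}{\prod_{i\in K}(1-e^{-\alpha_i})}=\Big[\bigcap_{w\in X(R)}w(-\alpha_K-Q_K^+)\Big].$$

*Proof.* Both sums are coefficientwise finite, by Lemma 1 for the subdiagram $K$. Write $R$ as an increasing union of finite sets. On both sides of each identity, every coefficient stabilizes to its value for $R$. So we may assume that $R$, and hence $X=X(R)$, is finite.

Let $(\varpi_i)_{i\in K}$ be the basis of $\operatorname{Hom}(Q_K,\mathbb R)$ dual to the simple roots, and let $\Omega$ be the cone it spans. The chambers $w\Omega$, $w\in W_K$, and their faces form a simplicial fan. Its support, the Tits cone, is convex [K, Proposition 3.12]. The faces correspond bijectively to pairs $(w,G)$ with $\operatorname{Des}(w)\subseteq G\subseteq K$: the face is spanned by the vertices $w\varpi_i$, $i\in G$, and $w$ is the shortest element whose chamber contains it.

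For $\xi$ in the relative interior of this face, $\{\beta\in\Phi_K^+:\xi(\beta)<0\}=N(w)$. Therefore $|X|=\bigcup_{w\in X}w\Omega$ is the intersection of the Tits cone with the half-spaces $\xi(\beta)\ge0$, $\beta\in\Phi_K^+\setminus R$. In particular $|X|$ is convex. Its faces are the pairs $(w,G)$ with $w\in X$.

Let $\varphi:|X|\to\mathbb R$ be concave, and linear on each chamber. Put $P(w)=\{i\in K:\varphi(w\varpi_i)>0\}$. We claim that
$$\sum_{\substack{w\in X\\ P(w)=\operatorname{Des}(w)}}(-1)^{|\operatorname{Des}(w)|}=\begin{cases}1&\text{if }P(w)=\emptyset\text{ for all }w\in X,\\0&\text{otherwise.}\end{cases}\tag{3.2}$$
Let $\Sigma$ be the finite simplicial complex of faces of $|X|$ on all of whose vertices $\varphi$ is positive. The left side of (3.2) equals
$$\sum_{w\in X}\ \sum_{\operatorname{Des}(w)\subseteq G\subseteq P(w)}(-1)^{|G|}=1-\chi(\Sigma).$$
If $\Sigma$ has no vertices, this is $1$.

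Otherwise, write each $\xi\in|X|$ as a positive combination of the vertices of its face. Split this as $\xi=\xi_++\xi_-$, where $\xi_+$ collects the vertices on which $\varphi$ is positive. The homotopy $\xi_++s\xi_-$, $0\le s\le1$, retracts $\{\varphi>0\}$ onto the cone over $\Sigma$ with the origin removed. The set $\{\varphi>0\}$ is nonempty and convex. Hence $\chi(\Sigma)=1$, which proves (3.2).

For (a), fix $\mu\in\lambda+Q_K$ and take $\varphi(\xi)=\min_{w\in X}\xi(\mu-w\lambda)$. This is concave. By (W2) it equals $\xi(\mu-w\lambda)$ on $w\Omega$. Thus $P(w)=\{i:\beta(w)_i<0\}$, and (3.2) is the equality of the coefficients of $e^\mu$.

For (b), fix $\mu\in Q_K$ and take $\varphi(\xi)=\xi(\mu+\varepsilon\delta_K)$ with $\varepsilon>0$ small. By (2.1), $(w\varpi_i)(\delta_K)>0$. Therefore
$$P(w)=\{i\in K:(w^{-1}\mu)_i\ge0\}=\{i:(-\alpha_K-w^{-1}\mu)_i<0\}.$$
Again (3.2) is the equality of the coefficients of $e^\mu$. ∎

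We need two more facts about inversion sets. The first is the usual gate property of convex sets of chambers.

**Lemma 3.** *Let $u,w\in X(R)$, with $u$ shortest in $uW_K$. Then $w=w'z$ with $w'\in X(R)\cap uW_K$ and $z^{-1}\Phi_K^+\subseteq\Phi^+$.*

*Proof.* Write $u^{-1}w=yz$ with $y\in W_K$ and $z$ shortest in $W_Kz$, and put $w'=uy$. If $\beta\in N(y)$, then $u\beta>0$ and $w^{-1}u\beta=z^{-1}y^{-1}\beta<0$. So $N(w')=N(u)\sqcup uN(y)\subseteq N(u)\cup N(w)\subseteq R$. ∎

**Lemma 4.** *Each set $\sigma_i(w)$, $i\in\operatorname{Des}(w)$, is the support of a root in $N(w)$. The support of each root in $N(w)$ is contained in one of these sets.*

*Proof.* Let $i\in\operatorname{Des}(w)$, and write $w=uy$ with $y\in W_{I\setminus\{i\}}$ and $u$ shortest. Then $y\alpha_i>0$, $uy\alpha_i<0$, and $u\alpha_j>0$ for $j\ne i$. So $u\alpha_i<0$, and $-u\alpha_i\in N(u)\subseteq N(w)$.

Now let $\beta\in N(w)$, and write $w^{-1}\beta=-\sum_jc_j\alpha_j$ with $c_j\ge0$. Since $\beta>0$, we have $c_i>0$ for some $i\in\operatorname{Des}(w)$. Take $u$ as above for this $i$. The group $W_{I\setminus\{i\}}$ preserves $\alpha_i$-coefficients, so $u^{-1}\beta$ is a negative root with $\alpha_i$-coefficient $-c_i$. Applying $u$ gives $0<\beta\le-c_i\,u\alpha_i$. Hence $\operatorname{supp}\beta\subseteq\sigma_i(w)$. ∎

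## 4. Intersections of parabolic Verma weight sets

Fix a nonempty family $\mathcal S$ of subsets of $\Lambda$. Call a subset of $I$ *small* if it is contained in some $J\in\mathcal S$. Call a pair $(w,D)$, with $w\in W_\Lambda$ and $D$ null, *admissible* if every member of $\mathcal F(w,D)$ is small.

**Theorem 5.**
$$\Big[\bigcap_{J\in\mathcal S}\operatorname{wt}M(\lambda,J)\Big]=\sum_{(w,D)\text{ admissible}}(-1)^{k(D)}\,T(w,D).$$

*Proof.* Put
$$R=\bigcup_{J\in\mathcal S}\Phi_J^+,\qquad X=X(R)\subseteq W_\Lambda,\qquad B=\bigcap_{w\in X}w(\lambda-Q^+).$$
By Lemma 4, $(w,D)$ is admissible if and only if $w\in X$ and $\tau_C(w)$ is small for each component $C$ of $D$.

For null $D$ we have $W_{\widehat D}=W_D\times W_{D^\perp}$. The first factor fixes $\lambda$ and $Q_{D^\perp}$ pointwise, and the second fixes $Q_D$ pointwise. Consequently
$$\lambda-g(\lambda-\beta)\in W_D(\beta|_D)+Q_{D^\perp}\qquad(\beta\in Q_{\widehat D},\ g\in W_{\widehat D}\cap W_\Lambda).\tag{4.1}$$

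**Step 1: summing over a coset.** A *cell* is an admissible pair $(u,D)$ with $u$ shortest in $uW_{\widehat D}$.

For a component $C$ of $D$, the group $W_{\widehat D}$ preserves $Q_C$, so $\tau_C$ is constant on each coset $wW_{\widehat D}$. Hence the admissible pairs are exactly the pairs $(w,D)$ with $w\in X\cap uW_{\widehat D}$ for a cell $(u,D)$, and this cell is unique. We claim that, for each cell,
$$\sum_{w\in X\cap uW_{\widehat D}}T(w,D)=[F(u,D)],\quad\text{where}\quad F(u,D)=\bigcap_{w\in X\cap uW_{\widehat D}}w(\lambda-\alpha_D-Q^+_{\widehat D}).\tag{4.2}$$

Admissibility gives $u\Phi_D^+\subseteq R$. By (W1),
$$X\cap uW_{\widehat D}=u\,W_D\,X',\qquad X'=X(\Phi^+_{D^\perp}\cap u^{-1}R).$$
The element $u$ preserves the signs of roots supported in $\widehat D$. So for $y\in W_D$ and $z\in X'$, the series $T(uyz,D)$ is obtained by applying $u$ term by term to
$$\Big(y\frac{e^{-\alpha_D}}{\prod_{i\in D}(1-e^{-\alpha_i})}\Big)\Big(z\frac{e^\lambda}{\prod_{i\in D^\perp}(1-e^{-\alpha_i})}\Big).$$
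Sum over $y$ using Lemma 2(b), and over $z$ using Lemma 2(a). Since $Q_{\widehat D}=Q_D\oplus Q_{D^\perp}$, this gives (4.2).

**Step 2: a sufficient condition for $\mu\in F(u,D)$.** *Let $\mu\in B$ and let $(w,D)$ be admissible, with cell $(u,D)$. If $D$ is a union of components of $\operatorname{supp}\beta(w)$ and $\beta(w)|_D$ is antidominant, then $\mu\in F(u,D)$.*

Indeed, let $w'\in X\cap uW_{\widehat D}$. By (4.1), $\beta(w')$ lies in $Q_{\widehat D}$, and $\beta(w')|_D$ is $W_D$-conjugate to $\beta(w)|_D$. By (W2), $\beta(w')|_D\ge\beta(w)|_D\ge\alpha_D$. Also $\beta(w')\in Q^+$, because $\mu\in B$. Thus $\beta(w')\in\alpha_D+Q^+_{\widehat D}$, as required.

**Step 3: a necessary condition.** *If $\mu\in F(u,D)$, then $\mu\in B$, and every element minimizing $\operatorname{ht}\beta(\cdot)$ on $X$ lies in $uW_{\widehat D}$.*

Given $w\in X$, write $w=w'z$ as in Lemma 3, with $K=\widehat D$. Then $z\in W_\Lambda$ and
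$$\beta(w)=(\lambda-z^{-1}\lambda)+z^{-1}\beta(w'),\qquad \beta(w')\in\alpha_D+Q^+_{\widehat D}.$$
For $i\in\widehat D$, the root $z^{-1}\alpha_i$ is positive. Hence $\beta(w)\in Q^+$, so $\mu\in B$. Moreover $\operatorname{ht}\beta(w)\ge\operatorname{ht}\beta(w')$.

If $w$ is a minimizer, equality holds. This forces $\operatorname{ht}z^{-1}\alpha_i=1$ for all $i\in D$, so $z^{-1}\delta_D$ and $\delta_D$ have the same height. By (2.1) they are equal, and $z\in W_{\widehat D}$. Thus $w\in uW_{\widehat D}$.

**Step 4: counting cells.** For $\mu\in B$, choose $w_\mu\in X$ minimizing $\operatorname{ht}\beta(\cdot)$. Let $\mathcal C(\mu)$ be the set of components $C$ of $\operatorname{supp}\beta(w_\mu)$ such that $C\subseteq Z$ and $\tau_C(w_\mu)$ is small.

Let $C\in\mathcal C(\mu)$ and $i\in C$. Then $w_\mu s_i\in X$ by (W1), and $\beta(w_\mu s_i)=s_i\beta(w_\mu)$. Minimality gives $\beta(w_\mu)(h_i)\le0$. So $\beta(w_\mu)|_C$ is antidominant, and $C$ is of infinite type by (W3). By Step 2, every union $D$ of members of $\mathcal C(\mu)$ therefore occurs in a cell $(u,D)$ with $\mu\in F(u,D)$.

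Conversely, suppose $\mu\in F(u,D)$. By Step 3, $w_\mu\in uW_{\widehat D}$. Hence $D$ determines $u$, the pair $(w_\mu,D)$ is admissible, and $D\subseteq\operatorname{supp}\beta(w_\mu)\subseteq\widehat D$. So $D$ is a union of members of $\mathcal C(\mu)$.

Thus for $\mu\in B$, the cells with $\mu\in F(u,D)$ correspond bijectively to the subsets of $\mathcal C(\mu)$. For $\mu\notin B$ there are none, by Step 3. By (4.2) and the binomial theorem,
$$\sum_{(w,D)\text{ admissible}}(t-1)^{k(D)}\,T(w,D)=\sum_{\mu\in B}t^{|\mathcal C(\mu)|}e^\mu.\tag{4.3}$$

**Step 5: identifying the constant term.** It remains to prove
$$\bigcap_{J\in\mathcal S}\operatorname{wt}M(\lambda,J)=\{\mu\in B:\mathcal C(\mu)=\emptyset\}.\tag{4.4}$$

First we show that every $\mu$ on the left lies in $B$. Let $w\in X$ and $i\in I$, and let $u\in X$ be shortest in $wW_{I\setminus\{i\}}$. Since $\operatorname{Des}(u)\subseteq\{i\}$, Lemma 4 and (W1) show that $u\in W_J$ for some $J\in\mathcal S$. Then $u^{-1}\mu$ is a weight of $M(\lambda,J)$, so $\beta(w)_i=\beta(u)_i\ge0$. Thus $\mu\in B$.

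Next let $\mu\in B$, and suppose $\mu\notin\operatorname{wt}M(\lambda,J)$ for some $J\in\mathcal S$. Choose $w$ minimizing $\operatorname{ht}\beta(\cdot)$ on $W_J\subseteq X$. Then $w^{-1}\mu$ is $J$-dominant. By (P), $\operatorname{supp}\beta(w)$ has a component $C\subseteq Z\cap J$. For $i\in C$ we have $\beta(w)(h_i)=-(w^{-1}\mu)(h_i)\le0$. So $\beta(w)|_C$ is antidominant, $C$ is null, and $(w,C)$ is admissible. Steps 2 and 4 give $\mathcal C(\mu)\neq\emptyset$.

Finally let $\mu\in B$ and $C\in\mathcal C(\mu)$. Choose $J\in\mathcal S$ containing $\tau_C(w_\mu)$, so that $w_\mu\delta_C\in Q_J^+$. Choose $y\in W_J$ minimizing the height of $yw_\mu\delta_C$, which is positive by (2.1). This vector is supported in $J$ and is nonpositive on every $h_j$ with $j\in J$. So it is antidominant, and by (W2) it equals $\delta_C$. Therefore $C\subseteq J$, and $yw_\mu\in W_{\widehat C}$ by (2.1).

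By (4.1), $\lambda-y\mu=\gamma+\beta'$ with $0\neq\gamma\in Q_C$ and $\beta'\in Q_{C^\perp}$. Since $C\subseteq Z\cap J$, every $f_i$ with $i\in C$ kills the highest weight vector of $M(\lambda,J)$. By (2.4), $y\mu$ is not a weight of $M(\lambda,J)$, and hence neither is $\mu$.

This proves (4.4). Setting $t=0$ in (4.3) proves the theorem. ∎

## 5. Proofs of the main results

**Proof of Theorem A.** Take $\mathcal S=\{\Lambda\}$. Then $X=W_\Lambda$ and all pairs are admissible. For $\mu\in B$, the weight $\nu=w_\mu^{-1}\mu$ is the unique $\Lambda$-dominant element of $W_\Lambda\mu$, and $|\mathcal C(\mu)|=d(\nu)$. Conversely, by (W2), the orbit of every $\Lambda$-dominant $\nu\le\lambda$ lies in $B$. So (4.3) is (1.3). Formula (1.2) follows from Theorem 5 and (2.2).

If $W_Z$ is finite, (1.2) is (1.1). If it is infinite, there is a nonempty connected null set $C$. The weight $\nu=\lambda-\delta_C$ is $\Lambda$-dominant with $d(\nu)=1$. By (1.3) at $t=1$, it occurs on the right side of (1.1). By (P) it does not occur on the left. ∎

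**Proof of Corollary B.** Put $\lambda=0$ and $t=1$ in (1.3). By (W3), $\Gamma_k\neq\emptyset$ exactly when the diagram has $k$ mutually orthogonal connected subdiagrams of infinite type.

An affine diagram has no proper subdiagram of infinite type. In a hyperbolic diagram, a proper connected subdiagram of infinite type is affine. Adding an adjacent node makes it indefinite, hence equal to the whole diagram. In both cases there is no orthogonal pair. ∎

**Proof of Theorem C.** Let $\mathcal J=\{J\subseteq\Lambda:\Lambda\setminus J\text{ is hole-free}\}$. By (2.3) and inclusion–exclusion,
$$[\operatorname{wt}V]=\sum_{\emptyset\ne\mathcal S\subseteq\mathcal J}(-1)^{|\mathcal S|-1}\Big[\bigcap_{J\in\mathcal S}\operatorname{wt}M(\lambda,J)\Big].$$
Apply Theorem 5 to each term. For $\mathcal E\subseteq\mathcal F(w,D)$, let $\mathcal J_{\mathcal E}$ be the set of $J\in\mathcal J$ that contain no member of $\mathcal E$. The total coefficient of $(-1)^{k(D)}T(w,D)$ is
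$$\sum_{\emptyset\ne\mathcal S\subseteq\mathcal J}(-1)^{|\mathcal S|-1}\prod_{S\in\mathcal F(w,D)}\big(1-\mathbf 1_{\mathcal S\subseteq\mathcal J_{\{S\}}}\big)=\sum_{\mathcal E\subseteq\mathcal F(w,D)}(-1)^{|\mathcal E|}\sum_{\emptyset\ne\mathcal S\subseteq\mathcal J_{\mathcal E}}(-1)^{|\mathcal S|-1}.$$
The last inner sum is $1$ if $\mathcal J_{\mathcal E}\neq\emptyset$, and $0$ otherwise. The condition $\mathcal J_{\mathcal E}\neq\emptyset$ says that some hole-free set meets every member of $\mathcal E$. So the coefficient is $c_V(w,D)$. ∎

## 6. Examples

**An infinite stabilizer.** In type $E_{10}$, let $\lambda$ be the fundamental weight for which $Z$ is the affine subdiagram $E_9$. The null sets are $\emptyset$ and $Z$, and $Z^\perp=\emptyset$. Hence
$$[\operatorname{wt}L(\lambda)]=\sum_{w\in W}w\left(\frac{e^\lambda}{\prod_{i\in I}(1-e^{-\alpha_i})}-\frac{e^{\lambda-\alpha_Z}}{\prod_{i\in Z}(1-e^{-\alpha_i})}\right).$$

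**The imaginary roots.** For $\lambda=0$, the coefficient of $t$ in (1.3) gives, in every type,
$$\sum_{\gamma\in\Delta^+_{\rm im}}e^{-\gamma}=\sum_{w\in W}\ \sum_{D\text{ null}}(-1)^{k(D)-1}k(D)\,T(w,D).$$

**A non-simple module.** Let $\mathfrak g=\mathfrak{sl}_4$, let $\lambda$ be dominant integral, and let $V$ have holes $\{2\}$ and $\{1,3\}$. The hole-free sets are $\emptyset$, $\{1\}$ and $\{3\}$. By Lemma 4,
$$c_V(w,\emptyset)=\mathbf 1_{w\in W_{\{2,3\}}}+\mathbf 1_{w\in W_{\{1,2\}}}-\mathbf 1_{\alpha_1+\alpha_2+\alpha_3\notin N(w)}.$$
Therefore
$$[\operatorname{wt}V]=T(1,\emptyset)+T(s_2,\emptyset)-T(s_1s_3,\emptyset)-T(s_2s_1s_3,\emptyset).$$

**The coefficients are forced.** Suppose $(\lambda+\alpha_G)(h_i)>0$ for all $G\subseteq\Lambda$ and $i\in\Lambda$. The highest exponents $w(\lambda+\alpha_{\operatorname{Des}(w)})$ of the series $T(w,\emptyset)$ are then distinct, and all are $\le\lambda$. So these series satisfy no nontrivial linear relation, finite or infinite. The coefficients $c_V(w,\emptyset)$ are therefore the only possible ones.

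They are also unbounded. Take $\mathfrak g=\mathfrak{sl}_2^{\oplus n}$ and a module whose minimal holes are all the two-element sets. Then $c_V(s_1\cdots s_n,\emptyset)=1-n$.

## Appendix. A proof of the Khare–Teja formula (2.3)

For a set $H\subseteq\Lambda$ of pairwise non-adjacent nodes, put $f_H=\prod_{i\in H}f_i$. These $f_i$ commute and are locally $\operatorname{ad}$-nilpotent, so the vectors killed by a power of $f_H$ form a submodule. By $\mathfrak{sl}_2$-theory, $H$ is a hole if and only if a power of $f_H$ kills $v$. Equivalently, $f_H$ is locally nilpotent on $V$.

**The inclusion $\supseteq$.** Let $Y$ be hole-free and $J=\Lambda\setminus Y$. For $\beta\in Q^+_{I\setminus J}$, any nonzero vector of weight $\lambda-\beta$ is a highest weight vector for the Levi subalgebra of $J$. By (2.2), it suffices to show that $V_{\lambda-\beta}\neq0$ for all such $\beta$. We use induction on the size of $H=Y\cap\operatorname{supp}\beta$.

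Suppose $H$ has no edges. By (2.2), some $x\in V$ of weight $\lambda-\beta|_{I\setminus\Lambda}$ has nonzero image in $L(\lambda)$. This $x$ generates $V$. Since $H$ is not a hole, no power of $f_H$ kills $x$. Hence $\prod_{i\in H}f_i^{\beta_i}x\ne0$.

Otherwise, choose adjacent $i,j\in H$ with $\beta_i\le\beta_j$. By induction there is a nonzero vector of weight $\lambda-\beta+\beta_i\alpha_i$. It is killed by $e_i$, and its $h_i$-eigenvalue is an integer $\ge\beta_j\ge\beta_i$. So $f_i^{\beta_i}$ does not kill it.

**The inclusion $\subseteq$.** Let $\mu\in\operatorname{wt}V$. We use induction on $\operatorname{ht}(\lambda-\mu)$, for all $\lambda$ and $V$ at once. The weight $\mu$ occurs in some simple subquotient $L(\nu)$ of $V$. Put $J=\Lambda\cap I_\nu$. The set $\Lambda\setminus J$ is hole-free, because for non-adjacent nodes $H\subseteq\Lambda\setminus I_\nu$, no power of $f_H$ kills the highest weight vector of $L(\nu)$.

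Since $\operatorname{wt}L(\nu)$ is $W_J$-stable, it contains a $J$-dominant $\mu'\in W_J\mu$. In any highest weight module, $f_i^n$ is injective on the weight spaces with $h_i$-eigenvalue $n\in\mathbb Z_{\ge0}$. Applying this along a reduced word, every highest weight module having $\mu'$ as a weight also has $\mu$. So it suffices to treat $\mu'$.

If $\mu'\in\operatorname{wt}M(\lambda,J)$, we are done. Otherwise (P) gives $\lambda-\mu'=\beta+\gamma$, where $\gamma\neq0$ is antidominant with connected support $C\subseteq Z\cap J$, and $\beta\in Q^+_{C^\perp}$. By (2.4), there is $i\in C$ with $U(\mathfrak n^-)_{-\beta}f_iv\neq0$.

The vector $f_iv$ generates a highest weight module $V'$ of highest weight $\lambda'=\lambda-\alpha_i$. By induction, $\lambda'-\beta\in\operatorname{wt}M(\lambda',I_{\lambda'}\setminus Y')$ for some $Y'$ that is hole-free for $V'$. Put $Y=(Y'\cap C^\perp)\cup\{i\}$. The weights $\lambda$ and $\lambda'$ agree on the coroots of $C^\perp$. Hence $Y\subseteq\Lambda$, and $Y$ is hole-free for $V$: a hole $H\subseteq Y$ would give a hole $H\setminus\{i\}$ of $V'$.

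By the defining relations, whether $\lambda-\beta$ is a weight of $M(\lambda,K)$ depends only on $K\cap\operatorname{supp}\beta$ and on the values of $\lambda$ on those coroots. So $\lambda-\beta\in\operatorname{wt}M(\lambda,\Lambda\setminus Y)$. Finally, $\gamma$ is a positive root [K, Theorem 5.4] not supported in $\Lambda\setminus Y$. By parabolic induction and the PBW theorem, a nonzero root vector of weight $-\gamma$ acts injectively on $M(\lambda,\Lambda\setminus Y)$. Thus $\mu'=\lambda-\beta-\gamma$ is a weight of this module. ∎
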